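\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{\textbf{H}\hspace{-3pt}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ptwo}{\mathcal{P}_2(\R^d)}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Id}{\mathrm{I}_d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\hyp}[1]{\textbf{H}\ref{#1}}

\title{A short proof of the Wasserstein bounds for the\\ Unadjusted Langevin Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi\propto\rme^{-U}$ be a probability distribution on $\R^d$, where $U$ is
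$m$-strongly convex and $\nabla U$ is $L$-Lipschitz. Durmus and Moulines bounded the
Wasserstein distance of order $2$ between $\pi$ and the iterates of the unadjusted
Langevin algorithm, and sharpened their bound when $\nabla^2U$ is Lipschitz. We derive
both results, with their explicit constants, from one inequality: a step of size
$\gamma\le 1/L$ multiplies the squared distance to $\pi$ by at most $(1-m\gamma)^2$ and
adds at most $(2/3)L^2d\gamma^3$. Its proof consists in differentiating one function of a
real variable. Neither the Langevin diffusion nor any regularity of the Hessian is used.
For the first of the two results, we also give an independent argument of a few lines.
\end{abstract}

\section{Introduction}

A standard task in Bayesian computation is to draw from a distribution $\pi$ on $\R^d$
whose density is proportional to $\rme^{-U}$, given access to $\nabla U$. The unadjusted
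Langevin algorithm (ULA), see \cite{RT}, does so approximately through the recursion
\begin{equation}\label{eq:ula}
X_{k+1}=X_k-\gamma_{k+1}\nabla U(X_k)+\sqrt{2\gamma_{k+1}}\,Z_{k+1}\;,
\end{equation}
with step sizes $\gamma_k>0$ and independent standard Gaussian vectors $Z_k$.

For a strongly convex and gradient Lipschitz potential, the main result of Durmus and
Moulines \cite{DM} is an explicit bound on the Wasserstein distance $W_2$ between the law
of $X_n$ and $\pi$. It has two forms. For a constant step size $\gamma$,
\cite[Theorem~5]{DM} gives a bias of order $\gamma^{1/2}$, and \cite[Theorem~8]{DM} gives
a bias of order $\gamma$ if $\nabla^2U$ is Lipschitz. These estimates are the starting
point of the total variation and bias bounds of \cite{DM}, which we do not revisit.

Both proofs couple \eqref{eq:ula} with the Langevin diffusion. Dalalyan \cite{D17} and
Dalalyan and Karagulyan \cite{DK19} shortened them, and \cite{DMM,DK26} improved the
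dependence on the condition number. The coupling proofs rest on the existence and the
stationarity of the diffusion and on estimates of its increments. To reach the order
$\gamma$, they add a second expansion of the local error, which involves third derivatives
of $U$. Recently Pedrotti and Whalley \cite{PW} showed, for constant step sizes, that the
order $\gamma$ holds without third derivatives. They solve a Poisson equation by spectral
calculus, split the local error into a telescoping part and a martingale part, and finish
by regularizing $\pi$.

The present paper dispenses with the diffusion. Its contributions are the following.
\begin{itemize}
\item We prove a one-step inequality (Theorem~\ref{theo:main}) which contains Theorems~5
and~8 of \cite{DM} term by term, for arbitrary step sizes in $(0,1/L]$. The tools are
Kantorovich duality, one integration by parts and the inequality $b+a/b\ge2\sqrt a$.
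\item Applied to the invariant law of ULA, the same inequality gives the bias bound of
\cite{PW}, with the constant $6$ replaced by $(2/3)^{1/2}$.
\item If only \cite[Theorem~5]{DM} is wanted, less is needed. We obtain it from Taylor's
formula along a Hamiltonian trajectory, without stochastic calculus and without any moment
bound on $\nabla U$.
\end{itemize}

Several ingredients are borrowed. Reading ULA as a gradient step followed by a heat flow
is the point of view of \cite{W,DMM}. Heat flows are controlled in $W_2$ through duality
and inf-convolution in \cite{K,BGL}. Trace inequalities between the Hessians of two
conjugate potentials are used to differentiate $W_2$ along diffusions in \cite{BGG} and,
for Euler schemes, in \cite{AJK}. Our integration by parts is the one by which Hessians of
convex functions become Stein kernels in \cite{F}. That ULA is a single leapfrog step is
explained in \cite{N}, and unadjusted Hamiltonian schemes are compared with the exact flow
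in \cite{DE}. What we believe to be new is the comparison of the heat flow with the images
of $\pi$ under gradient steps (Proposition~\ref{prop:heat}), and the one-step inequality
which results from it.

Section~\ref{sec:bounds} states the inequality and deduces the bounds of \cite{DM}.
Section~\ref{sec:shortcut} contains the Hamiltonian argument, on which nothing else
depends. The two propositions of Section~\ref{sec:bounds} are proved in
Appendix~\ref{app:proofs}.

\subsection*{Notations and conventions}

Throughout, $Y$ has law $\pi$ and $Z$ is an independent standard Gaussian vector of
$\R^d$. We write $\mu(f)=\int f\,\rmd\mu$, and $T_\#\mu$ for the image of $\mu$ under a
map $T$. The heat semigroup is $K_sf(x)=\E[f(x+\sqrt{2s}Z)]$. Lipschitz maps are
differentiable almost everywhere, and their derivatives are understood in this sense.
Empty products equal $1$.

For $\mu,\nu$ in the set $\Ptwo$ of probability measures with a finite second moment,
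$W_2^2(\mu,\nu)$ is the infimum of $\E[\norm{X-X'}^2]$ over all pairs with $X\sim\mu$ and
$X'\sim\nu$. Kantorovich duality \cite[Theorem~5.10]{V} states that
\begin{equation}\label{eq:duality}
\tfrac12W_2^2(\mu,\nu)=\sup_f\,\{\mu(f^{\mathrm c})-\nu(f)\}\;,\qquad
f^{\mathrm c}(x)=\inf_{y\in\R^d}\{f(y)+\tfrac12\norm{x-y}^2\}\;,
\end{equation}
where $f$ ranges over the bounded continuous functions. For such an $f$, the function
$f^{\mathrm c}$ is bounded, and $f^{\mathrm c}-\norm{\cdot}^2/2$ is concave as an infimum
of affine functions.

\section{Non-asymptotic bounds in Wasserstein distance}\label{sec:bounds}

We work under the two basic assumptions of \cite{DM}.

\begin{assumption}\label{H:lip}
$U\in C^1(\R^d)$ and $\nabla U$ is $L$-Lipschitz.
\end{assumption}

\begin{assumption}\label{H:conv}
For some $m>0$, the function $U-(m/2)\norm{\cdot}^2$ is convex.
\end{assumption}

Then $m\le L$, $\pi\in\Ptwo$, and $U$ has a unique minimizer $x^\star$. For $s\ge 0$,
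denote the gradient step by
\[
T_s(x)=x-s\nabla U(x)\;.
\]
One iteration of \eqref{eq:ula} with step size $\gamma$ sends a law $\mu$ to
$\mu R_\gamma=((T_\gamma)_\#\mu)K_\gamma$. If $X_0\sim\mu$, the law of $X_n$ is
$\mu Q^n_\gamma$, where $Q^n_\gamma=R_{\gamma_1}\cdots R_{\gamma_n}$. We begin with three
classical facts.

\begin{proposition}\label{prop:basic}
Assume \hyp{H:lip} and \hyp{H:conv}.
\begin{enumerate}[label=(\roman*)]
\item\label{it:ipp} $\E[\ps{v(Y)}{\nabla U(Y)}]=\E[\operatorname{div}v(Y)]$ for every
Lipschitz map $v:\R^d\to\R^d$.
\item\label{it:moment} $\E[\norm{Y-x^\star}^2]\le d/m$.
\item\label{it:contr} For $\gamma\in(0,1/L]$, the map $T_\gamma$ is
$(1-m\gamma)$-Lipschitz. Hence $\mu\mapsto(T_\gamma)_\#\mu$ and $\mu\mapsto\mu R_\gamma$
are $(1-m\gamma)$-Lipschitz on $(\Ptwo,W_2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:basic}.
\end{proof}

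The gradient step thus brings $\mu$ close to $(T_\gamma)_\#\pi$. The key point is that the
Gaussian step turns closeness to $(T_\gamma)_\#\pi$ into closeness to $\pi$, at a small
additive cost in the \emph{squared} distance.

\begin{proposition}\label{prop:heat}
Assume \hyp{H:lip} and \hyp{H:conv}. For all $\gamma\in(0,1/L]$ and $\nu\in\Ptwo$,
\[
W_2^2(\nu K_\gamma,\pi)\le W_2^2(\nu,(T_\gamma)_\#\pi)+\tfrac23L^2d\gamma^3\;.
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:heat}.
\end{proof}

The following picture motivates the statement, although the proof does not rely on it. As
$s$ decreases from $\gamma$ to $0$, the law $(T_s)_\#\pi$ returns to $\pi$ like the law of
a diffusion with no drift and with diffusion matrix $\Id-s\nabla^2U$. This evolution
differs from the heat flow only through its noise, by at most $sL$ in each direction.
Errors in the noise add up in squares, hence the cost $2\int_0^\gamma d(sL)^2\,\rmd s$.

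\begin{theorem}\label{theo:main}
Assume \hyp{H:lip} and \hyp{H:conv}. For all $\gamma\in(0,1/L]$ and $\mu\in\Ptwo$,
\begin{equation}\label{eq:onestep}
W_2^2(\mu R_\gamma,\pi)\le(1-m\gamma)^2\,W_2^2(\mu,\pi)+\tfrac23L^2d\gamma^3\;.
\end{equation}
Therefore, for any sequence $(\gamma_k)_{k\ge1}$ in $(0,1/L]$ and any $n\ge1$,
\begin{equation}\label{eq:nstep}
W_2^2(\mu Q_\gamma^n,\pi)\le W_2^2(\mu,\pi)\prod_{k=1}^n(1-m\gamma_k)^2
+\tfrac23L^2d\sum_{i=1}^n\gamma_i^3\prod_{k=i+1}^n(1-m\gamma_k)^2\;.
\end{equation}
\end{theorem}
\begin{proof}
Take $\nu=(T_\gamma)_\#\mu$ in Proposition~\ref{prop:heat} and use
Proposition~\ref{prop:basic}-\ref{it:contr}. This gives \eqref{eq:onestep}, and
\eqref{eq:nstep} follows by induction.
\end{proof}

To state the bounds of \cite{DM}, set $\kappa=2mL/(m+L)$ and, for $\tilde L\ge0$,
\begin{align*}
c_1(\gamma)&=L^2d\gamma^2(\kappa^{-1}+\gamma)
\Big(2+\frac{L^2\gamma}{m}+\frac{L^2\gamma^2}{6}\Big)\;,\\
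c_2(\gamma)&=d\gamma^3\Big\{2L^2+\gamma L^4\Big(\frac\gamma6+\frac1m\Big)
+\kappa^{-1}\Big(\frac{4d\tilde L^2}{3}+\gamma L^4+\frac{4L^4}{3m}\Big)\Big\}\;.
\end{align*}

\begin{corollary}\label{coro:DM}
Assume \hyp{H:lip} and \hyp{H:conv}, and let $(\gamma_k)_{k\ge1}$ take its values in
$(0,1/L]$. For $j\in\{1,2\}$, $\tilde L\ge0$, $x\in\R^d$ and $n\ge1$,
\begin{equation}\label{eq:DM}
W_2^2(\delta_xQ^n_\gamma,\pi)\le
2\Big\{\norm{x-x^\star}^2+\frac dm\Big\}\prod_{k=1}^n\Big(1-\frac{\kappa\gamma_k}2\Big)
+\sum_{i=1}^nc_j(\gamma_i)\prod_{k=i+1}^n\Big(1-\frac{\kappa\gamma_k}2\Big)\;.
\end{equation}
\end{corollary}
\begin{proof}
We compare \eqref{eq:nstep} with \eqref{eq:DM} term by term. By
Proposition~\ref{prop:basic}-\ref{it:moment},
$W_2^2(\delta_x,\pi)=\E[\norm{x-Y}^2]\le2\{\norm{x-x^\star}^2+d/m\}$. Since
$\kappa\le2m$, we have $(1-m\gamma)^2\le1-m\gamma\le1-\kappa\gamma/2$. Finally, $c_1$ and
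$c_2$ are both sums of nonnegative terms, one of which is $2L^2d\gamma^3$.
\end{proof}

Theorem~5 of \cite{DM} is the case $j=1$, for non-increasing step sizes with
$\gamma_1\le1/(m+L)$. Theorem~8 of \cite{DM} is the case $j=2$, for the same step sizes
and under the further assumption that $U$ is $C^3$ with an $\tilde L$-Lipschitz Hessian.
We next specialize to constant step sizes.

\begin{corollary}\label{coro:bias}
Assume \hyp{H:lip} and \hyp{H:conv}, and let $\gamma\in(0,1/L]$. Then $R_\gamma$ has a
unique invariant law $\pi_\gamma$ in $\Ptwo$, and for all $n\ge1$,
\[
W_2^2(\pi_\gamma,\pi)\le\frac{2L^2d\gamma^2}{3m}\;,\qquad
W_2^2(\delta_{x^\star}R_\gamma^n,\pi)\le\frac dm\Big(\rme^{-2m\gamma n}
+\frac{2L^2\gamma^2}{3}\Big)\;.
\]
\end{corollary}
\begin{proof}
The space $(\Ptwo,W_2)$ is complete \cite[Theorem~6.18]{V}, so existence and uniqueness
follow from Proposition~\ref{prop:basic}-\ref{it:contr}. Now apply \eqref{eq:onestep} to
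$\pi_\gamma$ and \eqref{eq:nstep} to $\delta_{x^\star}$, using
$1-(1-m\gamma)^2\ge m\gamma$ and Proposition~\ref{prop:basic}-\ref{it:moment}.
\end{proof}

The bias bound is attained up to a numerical factor. Indeed, for $U=m\norm{\cdot}^2/2$ and
$L=m$, the law $\pi_\gamma$ is centered Gaussian with covariance
$m^{-1}(1-m\gamma/2)^{-1}\Id$, so that $W_2(\pi_\gamma,\pi)\ge(L\gamma/4)(d/m)^{1/2}$.
Table~\ref{tab:bias} places Corollary~\ref{coro:bias} among earlier estimates.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
& Additional smoothness & Bound on $W_2(\pi_\gamma,\pi)$\\
\hline
\cite{DK19} & none & $1.65\,(L/m)(\gamma d)^{1/2}$\\
\cite{DMM} & none & $(2L\gamma d/m)^{1/2}$\\
\cite{DK19} & $\nabla^2U$ is $\tilde L$-Lipschitz &
$(\gamma/m)\{\tilde Ld/2+2.2\,L^{3/2}d^{1/2}\}$\\
\cite{PW} & $U\in C^2$ & $6\,L\gamma(d/m)^{1/2}$\\
Corollary~\ref{coro:bias} & none & $(2/3)^{1/2}L\gamma(d/m)^{1/2}$\\
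\hline
\end{tabular}
\caption{Bias of ULA under \hyp{H:lip} and \hyp{H:conv}, for $\gamma\le1/L$.}
\label{tab:bias}
\end{table}

\section{A shortcut to the first bound}\label{sec:shortcut}

Here is a proof of \eqref{eq:DM} for $j=1$, that is, of \cite[Theorem~5]{DM}, which
bypasses Proposition~\ref{prop:heat}. Let $(q_t,p_t)$ solve $\dot q=p$,
$\dot p=-\nabla U(q)$ with $(q_0,p_0)=(Y,Z)$. By conservation of energy and Liouville's
theorem, $(q_t,p_t)$ has the law of $(Y,Z)$ at all times.\footnote{If $U$ is not smooth,
apply this to $U_\epsilon=K_\epsilon U$ and let $\epsilon\to0$. We have
$U\le U_\epsilon\le U+Ld\epsilon$, and $\nabla U_\epsilon\to\nabla U$ uniformly, so the
flows converge by Gr\"onwall's lemma and the invariance passes to the limit.}
In particular, $\E[\norm{q_t-q_0}^2]^{1/2}\le\int_0^t\E[\norm{p_u}^2]^{1/2}\rmd u=t\sqrt d$.
With $h=\sqrt{2\gamma}$, Taylor's formula reads
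\[
\{Y-\gamma\nabla U(Y)+\sqrt{2\gamma}Z\}-q_h
=\int_0^h(h-t)\{\nabla U(q_t)-\nabla U(q_0)\}\,\rmd t\;.
\]
The two terms on the left have laws $\pi R_\gamma$ and $\pi$. By Minkowski's inequality,
\[
W_2(\pi R_\gamma,\pi)\le L\sqrt d\int_0^h(h-t)\,t\,\rmd t
=\big(\tfrac29L^2d\gamma^3\big)^{1/2}\;.
\]
The triangle inequality, Proposition~\ref{prop:basic}-\ref{it:contr} and the convexity of
the square then give, for $\gamma\le1/L$,
\[
W_2^2(\mu R_\gamma,\pi)\le\{(1-m\gamma)W_2(\mu,\pi)+W_2(\pi R_\gamma,\pi)\}^2
\le(1-m\gamma)W_2^2(\mu,\pi)+\frac{2L^2d\gamma^2}{9m}\;.
\]
Since $\kappa\le2m$, the last term is at most $2L^2d\gamma^2/\kappa\le c_1(\gamma)$, and
$1-m\gamma\le1-\kappa\gamma/2$. Iterating from
$W_2^2(\delta_x,\pi)\le2\{\norm{x-x^\star}^2+d/m\}$ proves \eqref{eq:DM} for $j=1$.

\begin{thebibliography}{99}

\bibitem{AJK} A.~Alfonsi, B.~Jourdain, and A.~Kohatsu-Higa.
Optimal transport bounds between the time-marginals of a multidimensional diffusion and its
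Euler scheme. \emph{Electron. J. Probab.}, 20, 2015.

\bibitem{BGL} D.~Bakry, I.~Gentil, and M.~Ledoux.
On Harnack inequalities and optimal transportation.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}, 14, 2015. arXiv:1210.4650.

\bibitem{BGG} F.~Bolley, I.~Gentil, and A.~Guillin.
Convergence to equilibrium in Wasserstein distance for Fokker--Planck equations.
\emph{J. Funct. Anal.}, 263, 2012. arXiv:1110.3606.

\bibitem{D17} A.~S. Dalalyan.
Further and stronger analogy between sampling and optimization: Langevin Monte Carlo and
gradient descent. In \emph{Conference on Learning Theory}, 2017. arXiv:1704.04752.

\bibitem{DK19} A.~S. Dalalyan and A.~Karagulyan.
User-friendly guarantees for the Langevin Monte Carlo with inaccurate gradient.
\emph{Stochastic Process. Appl.}, 129, 2019. arXiv:1710.00095.

\bibitem{DK26} A.~S. Dalalyan and A.~Karagulyan.
Improved guarantees for Langevin Monte Carlo with average smoothness.
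arXiv:2605.31413, 2026.

\bibitem{DE} A.~Durmus and A.~Eberle.
Asymptotic bias of inexact Markov chain Monte Carlo methods in high dimension.
\emph{Ann. Appl. Probab.}, 34, 2024. arXiv:2108.00682.

\bibitem{DMM} A.~Durmus, S.~Majewski, and B.~Miasojedow.
Analysis of Langevin Monte Carlo via convex optimization.
\emph{J. Mach. Learn. Res.}, 20, 2019. arXiv:1802.09188.

\bibitem{DM} A.~Durmus and \'E.~Moulines.
High-dimensional Bayesian inference via the unadjusted Langevin algorithm.
\emph{Bernoulli}, 25(4A):2854--2882, 2019. arXiv:1605.01559.

\bibitem{F} M.~Fathi.
Stein kernels and moment maps. \emph{Ann. Probab.}, 47, 2019.

\bibitem{K} K.~Kuwada.
Duality on gradient estimates and Wasserstein controls. \emph{J. Funct. Anal.}, 258, 2010.

\bibitem{N} R.~M. Neal.
MCMC using Hamiltonian dynamics. In \emph{Handbook of Markov Chain Monte Carlo}.
Chapman \& Hall/CRC, 2011.

\bibitem{PW} F.~Pedrotti and P.~A. Whalley.
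Wasserstein mixing time of the unadjusted Langevin algorithm. arXiv:2608.02430, 2026.

\bibitem{RT} G.~O. Roberts and R.~L. Tweedie.
Exponential convergence of Langevin distributions and their discrete approximations.
\emph{Bernoulli}, 2(4):341--363, 1996.

\bibitem{V} C.~Villani.
\emph{Optimal Transport: Old and New}. Springer, Berlin, 2009.

\bibitem{W} A.~Wibisono.
Sampling as optimization in the space of measures: the Langevin dynamics as a composite
optimization problem. In \emph{Conference on Learning Theory}, 2018. arXiv:1802.08089.

\end{thebibliography}

\appendix

\section{Proofs of Section~\ref{sec:bounds}}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:basic}}\label{app:basic}

(i) Each function $v_i\rme^{-U}$ is locally Lipschitz, and it has Gaussian decay together
with its gradient. Hence $\int\partial_i(v_i\rme^{-U})=0$, and we sum over $i$.

\smallskip\noindent
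(ii) By \hyp{H:conv}, $m\norm{y-x^\star}^2\le\ps{y-x^\star}{\nabla U(y)}$. Apply (i) to
$v(y)=y-x^\star$.

\smallskip\noindent
(iii) If $U$ is smooth, the Jacobian $\Id-\gamma\nabla^2U$ of $T_\gamma$ is symmetric with
spectrum in $[0,1-m\gamma]$. In general, apply this to $K_\epsilon U$, which satisfies
\hyp{H:lip} and \hyp{H:conv} with the same constants, and let $\epsilon\to0$. For the
statements on measures, apply $T_\gamma$ to both components of a coupling, and then add
the same Gaussian vector to both. \qed

\subsection{Proof of Proposition~\ref{prop:heat}}\label{app:heat}

Fix a bounded continuous function $f$ and $\theta\in(0,1)$. The only role of $\theta$ is
to make the maximum below nondegenerate. For $s>0$, define
\[
G_s=\theta K_sf^{\mathrm c}\;,\qquad
F_s(y)=\sup_{x\in\R^d}\{G_s(x)-\tfrac12\norm{x-y}^2\}\;,\qquad
\varphi(s)=\E[F_s(T_s(Y))]\;.
\]
We claim that
\begin{equation}\label{eq:claim}
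\varphi'(s)\le L^2d\,s^2\qquad\text{for } s\in(0,\gamma]\;.
\end{equation}

\paragraph{The claim implies the proposition.}
Integrating $G_\gamma(x)\le F_\gamma(y)+\norm{x-y}^2/2$ against the couplings of $\nu$ and
$(T_\gamma)_\#\pi$ gives
\[
\theta\,\nu K_\gamma(f^{\mathrm c})=\nu(G_\gamma)
\le\varphi(\gamma)+\tfrac12W_2^2(\nu,(T_\gamma)_\#\pi)\;.
\]
On the other hand, averaging $f^{\mathrm c}(x+z)\le f(y+z)+\norm{x-y}^2/2$ over
$z=\sqrt{2s}Z$ shows that $F_s\le\theta K_sf$. Thus
$\varphi(s)\le\theta\,\E[f(T_s(Y)+\sqrt{2s}Z)]$, and the right-hand side tends to
$\theta\pi(f)$ as $s\to0$. By \eqref{eq:claim},
$\varphi(\gamma)\le\theta\pi(f)+L^2d\gamma^3/3$, whence
\[
\theta\{\nu K_\gamma(f^{\mathrm c})-\pi(f)\}
\le\tfrac12W_2^2(\nu,(T_\gamma)_\#\pi)+\tfrac13L^2d\gamma^3\;.
\]
Let $\theta\to1$ and take the supremum over $f$. By \eqref{eq:duality}, this is the
desired inequality.

\paragraph{Proof of the claim.}
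Since $f^{\mathrm c}$ is bounded, $G$ is a smooth solution of $\partial_sG_s=\Delta G_s$,
and its derivatives are bounded when $s$ stays away from $0$. Since
$f^{\mathrm c}-\norm{\cdot}^2/2$ is concave, $\nabla^2G_s\preceq\theta\Id$. The supremum
defining $F_s(y)$ is therefore attained at a single point $\xi=\xi_s(y)$, characterized by
$\xi-\nabla G_s(\xi)=y$. By the implicit function theorem, $\xi$ is smooth in $(s,y)$, and
its Jacobian in $y$ is $B^{-1}$, where
\[
B=\Id-\nabla^2G_s(\xi)\succeq(1-\theta)\Id\;.
\]
Differentiating $F_s(y)=G_s(\xi)-\norm{\xi-y}^2/2$, we obtain
\[
\partial_sF_s(y)=\Delta G_s(\xi)=\Tr(\Id-B)\;,\qquad
\nabla F_s(y)=\xi-y=\nabla G_s(\xi)\;,\qquad
\nabla^2F_s(y)=B^{-1}-\Id\;.
\]
All three are bounded when $s$ stays away from $0$. We may thus differentiate $\varphi$
under the expectation, and apply Proposition~\ref{prop:basic}-\ref{it:ipp} to
$v=\nabla F_s\circ T_s$. With $A=\Id-s\nabla^2U(Y)$, and $B$ evaluated at $y=T_s(Y)$,
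\begin{align*}
\varphi'(s)&=\E\big[(\partial_sF_s)(T_s(Y))-\ps{\nabla F_s(T_s(Y))}{\nabla U(Y)}\big]\\
&=\E\big[\Tr\{\Id-B-(B^{-1}-\Id)A\}\big]\;.
\end{align*}
Compute the trace in an orthonormal eigenbasis $(e_i)$ of $B$, with eigenvalues $b_i>0$,
and put $a_i=\ps{e_i}{Ae_i}$. Because $\nabla U$ is monotone and $L$-Lipschitz,
$0\le1-sL\le a_i\le1$. Using $b_i+a_i/b_i\ge2\sqrt{a_i}$, the trace equals
\[
\sum_{i=1}^d\Big(1+a_i-b_i-\frac{a_i}{b_i}\Big)
\le\sum_{i=1}^d(1-\sqrt{a_i})^2\le\sum_{i=1}^d(1-a_i)^2\le L^2d\,s^2\;.
\]
This proves \eqref{eq:claim}. \qed

\end{document}
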